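\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\artanh}{\operatorname{artanh}}
\begin{document}
\title{A logarithmic correction to scaling for 2D polymers --
exact results on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the leading correction to scaling for the critical
two--dimensional (2D) self--avoiding walk on a honeycomb cylinder of
circumference $L$, and prove that it is not a pure power. The inverse
correlation length is
$(5\pi/24L)[1-\frac{5}{96}L^{-2}\ln L+\cO(L^{-2})]$, and the mean square
sideways end--to--end displacement per unit length of the cylinder is
$(4L/3\pi)[1+\frac{13}{48}L^{-2}\ln L+\cO(L^{-2})]$.
The same formulas hold for a one--parameter family of weighted walks on
rhombic lattices. The calculation starts from the exact ground state of the
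transfer matrix, whose Bethe roots are located rigorously.
The power $L^{-2}$ corresponds to Nienhuis's exponent $\Delta=3/2$ and
excludes the values $1/2$ and $11/16$ for these quantities. The logarithm is
absent from the accepted form of the corrections.
\end{abstract}
\maketitle

\section{Introduction}

The size of a self--avoiding chain of $N$ links approaches its asymptotic
law slowly, and the approach is usually described by
\begin{equation}
\langle R_N^2\rangle=AN^{2\nu}(1+BN^{-\Delta}+CN^{-1}+\dots)\ ,
\label{rform}
\end{equation}
with $\nu=3/4$ in two dimensions (2D). The correction--to--scaling exponent
$\Delta$ has a long history. Nienhuis \cite{nienhuis} obtained $\Delta=3/2$
from the Coulomb gas, Saleur \cite{saleur} proposed $11/16$, and Shannon, Choy
and Fleming \cite{scf} found $1/2$ by expanding to first order about the
self--consistent solution of the Edwards model. Long series, Monte Carlo data
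and transfer matrices have since come out in favour of $3/2$ for lattice
self--avoiding walks \cite{conway,guim,caracciolo}. The accepted form of the
corrections is a sum of pure powers, as in Eq.~(1.1) of
Ref.~\cite{caracciolo}, and the evidence for it is heuristic or numerical.
On the honeycomb lattice the connective constant $\mu=\sqrt{2+\sqrt2}$ is
known rigorously \cite{dcs}, and recent preprints prove leading exponents,
including the value $3/4$ for the diameter \cite{openai}. Those estimates
do not resolve corrections.

A convenient way to isolate $\Delta$ is to place a critical chain on a
cylinder. The circumference $L$ then takes the place of $N^\nu$, and the
relative correction is expected to be $L^{-\Delta/\nu}$. Consider a honeycomb
cylinder of length $H$ with $L$ hexagons around it, the unit of length being
the distance between neighbouring hexagon centres. A self--avoiding walk
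through $N$ vertices has weight $\mu^{-N}$. Let $Z_H$ be the total weight of
the walks which enter at a fixed edge at the bottom and leave anywhere at the
top. Let $Y$ be the sideways component of the end--to--end vector, measured
on the unrolled cylinder. We study
\begin{equation}
\xi_L^{-1}=-\lim_{H\to\infty}\frac{\ln Z_H}{H}\ ,\qquad
D_L=\lim_{H\to\infty}\frac{\langle Y^2\rangle-\langle Y\rangle^2}{H}\ ,
\label{defs}
\end{equation}
where $\langle Y\rangle=0$ on the honeycomb lattice by symmetry.

In this paper we prove that the relative correction to both quantities is
$L^{-2}\ln L$, and we calculate its amplitudes, see Eqs.~(\ref{final1}) and
(\ref{final2}). The leading terms agree with known Bethe ansatz and Coulomb gas
predictions \cite{baxter,bb,wbn,ds}. The logarithm and its amplitudes appear to
be new. The closest earlier result known to us is the numerical observation by
Feng, Deng and Bl\"ote \cite{feng} of a logarithmic factor in the
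corresponding correction for percolation.

Section II sets up the transfer matrix and states the identities that we take
from the literature. In section III we locate the ground state and expand its
eigenvalue. Section IV discusses the origin of the logarithm and what the
result does and does not say about Eq.~(\ref{rform}). The supporting proofs
are given in the appendices.

\section{Method}

We embed the walk in the integrable O($n$) loop model \cite{nienhuis90}. The
cylinder consists of $M$ rows of $L$ rhombi with unit sides and angle
$\theta$, so that $H=M\sin\theta$. Each rhombus carries up to two disjoint
arcs joining the midpoints of its sides. The weights are
\begin{equation}
\begin{array}{ll}
w_0=\sin2\lambda\sin3\lambda+w_3&\mbox{no arc,}\\
w_1=\sin2\lambda\sin(3\lambda-u)&\mbox{one arc round a corner of angle }\theta,\\
w_2=\sin2\lambda\sin u&\mbox{one arc round a corner of angle }\pi-\theta,\\
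w_3=\sin u\sin(3\lambda-u)&\mbox{one straight arc,}\\
w_4=\sin(2\lambda-u)\sin(3\lambda-u)\quad&\mbox{arcs round both corners of angle }\theta,\\
w_5=\sin u\sin(u-\lambda)&\mbox{arcs round both corners of angle }\pi-\theta,
\end{array}
\label{weights}
\end{equation}
where $u=3\lambda\theta/\pi$. A closed loop has weight $n=-2\cos4\lambda$.
At $\lambda=\pi/8$ loops are forbidden, and the weights $w_i/w_0$ define a
self--avoiding walk for each $\theta$ in $[\pi/3,2\pi/3]$ \cite{glazman}. For
$\theta=\pi/3$ we have $w_1=w_0/\mu$, $w_2=w_3=w_4=w_0/\mu^2$ and $w_5=0$.
Cutting each rhombus into two triangles then gives the honeycomb walk of
section I. We use the definitions (\ref{defs}) for all these $\theta$, and
take $L\ge2$.

The transfer matrix $T(u)$ adds one row. It acts on link patterns, in which
each of the $L$ top sides is vacant or occupied, one occupied side is tied to
the bottom by the open chain, and the others are paired by non--crossing arcs.
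The open chain gains a factor $\omega^{\pm1}$, with $\omega=e^{i\phi}$,
whenever it crosses a fixed vertical seam, the sign depending on the
direction. We write
\begin{equation}
s(u)=\sin^Lu\ ,\quad \epsilon=(-1)^L\ ,\quad q=e^{2i\lambda}\ ,\quad
f_k=f(u+k\lambda)
\end{equation}
for any function $f$ of $u$. The notation $f\equiv g$ means that $f-g$ has a
zero of order at least $L$ at $u=0$.

We need the following results of Morin-Duchesne and Pearce
\cite[Sec.~5]{mdp}, whose weights are ours divided by
$\sin2\lambda\sin3\lambda$. The matrices $T(u)$ commute. If
$\epsilon\Lambda(u)$ is the eigenvalue on a common eigenvector, then $\Lambda$
is a linear combination of $e^{2iju}$ with $|j|\le L$, and
\begin{gather}
\Lambda_0\Lambda_3\equiv s_{-3}s_{-2}s_2s_3\ ,\qquad
\Lambda_0\Lambda_2\equiv s_{-3}s_2\Lambda_1\ ,
\label{fusion}\\
\frac{\Lambda_0}{s_0s_{-3}}\to1-\omega q^{\pm1}-\omega^{-1}q^{\mp1}
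\qquad(u\to\pm i\infty)\ .
\label{braid}
\end{gather}
Equations (\ref{fusion}) say that the lowest fused transfer matrices are
polynomials. Equation (\ref{braid}) is the braid limit, and it fixes the
orientation of $\omega$. We use these two equations only for irrational
$\lambda/\pi$.

For $\pi/8\le\lambda\le\pi/3$, $\lambda\le u\le2\lambda$ and $\phi=0$ the
entries of $T(u)$ are non--negative, and $w_0,\dots,w_3$ are positive. With
these four weights a row can leave a pattern unchanged, move a strand to an
adjacent vacancy, create an arc on two adjacent vacancies, or join two
adjacent strands. Joining the open chain repeatedly to its nearest neighbour
removes all arcs, and any pattern can then be built up from the outermost arcs
inwards. No closed loop is formed in this process, so $T(u)$ is primitive even
at $n=0$. The Perron--Frobenius vector of $T(3\lambda/2)$ is a common
eigenvector. Being positive, it is the dominant eigenvector for all
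$\lambda\le u\le2\lambda$. From now on $\Lambda$ refers to this vector,
continued to $|\phi|<\phi_0(L)$. It is analytic in $\lambda$ and $\phi$.

Reflection in the seam exchanges $u$ with $3\lambda-u$ and $\omega$ with
$\omega^{-1}$. Since the dominant eigenvalue of $T(3\lambda/2)$ is simple, we
have for real $\phi$
\begin{equation}
\Lambda(3\lambda-\bar u)=\overline{\Lambda(u)}\ .
\label{crossing}
\end{equation}
At $\lambda=\pi/8$, $\ln(\epsilon\Lambda/w_0^L)$ is the limit of $M^{-1}$
times the logarithm of the twisted partition function, uniformly for small
complex $\phi$. Apart from a constant and a bounded term, $Y$ is $\pm L$ times
the net number of seam crossings. Hence
\begin{equation}
\xi_L^{-1}=\Phi(0)\ ,\qquad D_L=L^2\,\Phi''(0)\ ,\qquad
\Phi(\phi)=-\frac{1}{\sin\theta}\ln\left|\frac{\Lambda(u)}{w_0^L}\right|\ .
\label{Phi}
\end{equation}

Let $V$ be the space of functions $e^{-i(L-1)u}$ times a polynomial of degree
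at most $L-1$ in $\zeta=e^{2iu}$. In Appendix A we prove the following.
{\em For each small real $\phi\ne0$ and each $\lambda$ in $[\pi/8,\pi/3]$
there is a non--zero $Q$ in $V$, with real coefficients and depending
continuously on $\lambda$ up to a constant factor, such that}
\begin{gather}
\Lambda_0Q_{-1}Q_{-2}=-\omega s_{-2}s_{-3}Q_1Q_{-2}+s_0s_{-3}Q_0Q_{-3}
-\omega^{-1}s_0s_{-1}Q_{-1}Q_{-4}\ ,
\label{tq}\\
\cL Q:=\omega s_{-2}(\Lambda_2Q_1+\omega s_0s_{-1}Q_3)
+s_2(\Lambda_1Q_{-1}+\omega^{-1}s_0s_1Q_{-3})=0\ .
\label{lin}
\end{gather}
Equation (\ref{tq}) is the usual Bethe ansatz form of the eigenvalue
\cite{wbn}. The linear relation (\ref{lin}) allows us to prove it without
constructing Bethe vectors. Similar linear relations were used at
$\lambda=\pi/3$ in Ref.~\cite{mdkp}. We rewrite Eq.~(\ref{tq}) as
\begin{equation}
\Lambda=\cB\left(1-a_{-1}-\frac{1}{a_{-2}}\right)\ ,\qquad
\cB=s_0s_{-3}\frac{Q_0Q_{-3}}{Q_{-1}Q_{-2}}\ ,\qquad
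a=\omega\frac{s_{-1}Q_2Q_{-1}}{s_1Q_1Q_{-2}}\ .
\label{three}
\end{equation}

Suppose that $Q=\prod_{k=1}^{L-1}\sin(u+ix_k)$ with real
$x_1<\dots<x_{L-1}$. Put $p_b(x)=2\arctan(\cot b\,\tanh x)$ and
$\vartheta=p_\lambda-p_{2\lambda}$. Then $a(-ix)=e^{2\pi iz(x)}$, where
\begin{equation}
2\pi z(x)=\pi L+\phi+Lp_\lambda(x)+\sum_k\vartheta(x-x_k)\ .
\label{z}
\end{equation}
Equation (\ref{tq}) at $u=\lambda-ix_j$ shows that $z(x_j)$ is an integer. We
call $Q$ {\em regular\/} if it has this product form and
\begin{equation}
z(x_j)=j\ ,\qquad j=1,\dots,L-1\ .
\label{bethe}
\end{equation}
Regularity of the ground state is normally assumed. We shall prove it by
continuation in $\lambda$, in the spirit of Yang and Yang's treatment of the
XXZ chain \cite{yang} and its rigorous versions \cite{rigorous}.

\section{Calculations and Results}

We begin with $\lambda=\pi/3$ and $\phi=0$, the percolation point, where
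everything is explicit. Let $c=\sqrt3/2$, $U^\pm=(\sin u\pm c)^L$ and
$F=U^++U^-$. Here $n=1$, $w_0=w_3=w_4+w_5=\sin^2u$ and $w_1=w_2=c\sin u$.
The total weight of all rows above a given pattern is therefore
\begin{equation}
\sin^Lu\;{\rm tr}\begin{pmatrix}\sin u&c\\c&\sin u\end{pmatrix}^L=sF\ ,
\end{equation}
whatever the pattern, so $\Lambda=\epsilon sF$. Using $s_3=\epsilon s_0$,
$F_3=\epsilon F_0$ and $Q_3=-\epsilon Q_0$, Eq.~(\ref{lin}) reduces to
$F_{-1}Q_1+F_1Q_{-1}=2s_0Q_0$. Shifting $u$ by $\pm\lambda$ gives
\begin{equation}
2\epsilon s_1Q_1+F_0Q_{-1}=F_{-1}Q_0\ ,\qquad
F_0Q_1+2\epsilon s_{-1}Q_{-1}=F_1Q_0\ .
\label{system}
\end{equation}
Both equations are solved by $Q^*=U^+-U^-$. This follows from the identity
\begin{equation}
(\sin u\pm c)\,(\sin(u-\lambda)\mp c)=-\sin(u+\lambda)\,(\sin(u+\lambda)\pm c)
\end{equation}
and its image under $\lambda\to-\lambda$. The function $Q^*$ lies in $V$ and
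has $L-1$ distinct real roots, given by $\sinh x_j=-c\cot(\pi j/L)$.
As a linear system for $Q_{\pm1}$, Eq.~(\ref{system}) has determinant
$4s_1s_{-1}-F^2=-(Q^*)^2$. Thus for any solution $Q$ in $V$ the ratio $Q/Q^*$
has period $\pi/3$. Its poles can lie only on the lines
${\rm Re}\,u\in\pi\mathbb Z$, so it has none. It is also bounded at infinity,
and hence constant.

It follows that, at $\lambda=\pi/3$, the suitably normalised $Q$ of section II
tends to $Q^*$ as $\phi\to0$. Simple positive zeros of a real polynomial in
$\zeta$ stay simple and positive under small changes, so the $x_j$ are real
and distinct for small $\phi$. Here $\vartheta=2p_\lambda$, so $z$ increases
strictly from $\phi/2\pi+1/3$ to $L+\phi/2\pi-1/3$. This range contains only
the integers $1,\dots,L-1$, and $Q$ is regular.

Now fix such a $\phi$ and decrease $\lambda$. Regularity is an open condition,
by the same remark about zeros and because the integers $z(x_j)$ cannot jump.
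It is also closed. Two roots cannot merge, since they have different values
of $z$. Suppose that exactly $m\ge1$ roots tend to $+\infty$ along some
sequence. We add their equations (\ref{bethe}). The mutual terms cancel because
$\vartheta$ is odd, while $p_\lambda(\infty)=\pi-2\lambda$ and
$\vartheta(\infty)=2\lambda$. In the limit
\begin{equation}
m\left[2\pi L+\phi-2\lambda(m+1)\right]=\pi m(2L-m-1)\ .
\end{equation}
This requires $|\phi|=(m+1)(\pi-2\lambda)\ge2\pi/3$, which is false. Escape to
$-\infty$ is excluded in the same way. Thus $Q$ is regular down to
$\lambda=\pi/8$, and we keep this value from now on.

The same compactness argument gives a sequence $\phi\to0$ along which $Q$
converges to a regular solution at $\phi=0$. Appendix B shows that, for large
$L$, the Jacobian of Eqs.~(\ref{bethe}) is invertible at any such solution.
The roots therefore extend analytically to small $\phi$, and this branch
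contains the tail of the sequence. By analyticity Eq.~(\ref{tq}) holds on the
whole branch. (As a simple check on Eq.~(\ref{tq}), take $L=2$ and $Q=\sin u$.
It gives $\Lambda(\lambda)/w_0^2=2\mu^{-2}+2\mu^{-4}$, which is the weight of
the four honeycomb paths through one row.)

We turn to the large $L$ expansion. Put
\begin{equation}
t=8x/3\ ,\qquad \psi=\phi/2\pi\ ,\qquad \ell=\ln L\ .
\end{equation}
We regard $z$, $p_b$ and $\vartheta$ as functions of $t$, and primes now denote
$t$ derivatives. An estimate $\cO(\cdot)$ is understood to hold at $\psi=0$,
uniformly in large $L$, for the quantity concerned {\em and for its first two
$\psi$ derivatives}. With $\hat f(k)=\int f(t)e^{ikt}dt$, the transform of
$p_b'/2\pi$ is $\sinh(c_bk)/\sinh(4\pi k/3)$, where $c_b=(4\pi-8b)/3$. For the
kernel $\kappa=\vartheta'/2\pi$ this gives
\begin{equation}
1-\hat\kappa=\frac{\sinh(\pi k)\,[2\cosh(\pi k/3)-1]}{\sinh(4\pi k/3)}\ ,
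\qquad\hat\kappa(0)=\frac14\ .
\label{kappa}
\end{equation}
The solution of $\rho-\kappa*\rho=p_\lambda'/2\pi$ is
\begin{equation}
\hat\rho=\frac{1}{2\cosh(\pi k/3)-1}\ ,\qquad
\rho(t)=\frac{\sqrt3}{\pi}\,\frac{\cosh t}{\cosh2t+1/2}\ .
\label{rho}
\end{equation}
Let $P(t)=\int_{-\infty}^t\rho$, and let $K(t)$ be the number of roots
$t_j\le t$. Define
\begin{equation}
\sigma=K+\tfrac12-LP\ ,\qquad S=K+\tfrac12-z\ .
\end{equation}
Equation (\ref{z}) then reads
\begin{equation}
z=LP+r\ ,\qquad r=\psi+\kappa*\sigma=\sigma-S\ .
\label{r}
\end{equation}
The function $S$ jumps from $-1/2$ to $1/2$ at each root, and $S'=-z'$
elsewhere. Since $\sigma(\pm\infty)=\mp1/2$, we have
$S(\pm\infty)=\mp3/8-\psi$. Introducing the even kernel $G$ with
$\hat G=\hat\kappa/(1-\hat\kappa)$, we can invert Eq.~(\ref{r}):
\begin{equation}
\sigma=S+G*S+\tfrac43\psi\ ,\qquad z'=L\rho+G'*S\ ,\qquad \int G=\tfrac13\ .
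\label{nlie}
\end{equation}
This is a nonlinear integral equation of the type introduced in
Refs.~\cite{kbp,ddv}.

The logarithm comes from the tail of $G$. Both factors in the numerator of
Eq.~(\ref{kappa}) vanish at $k=\pm i$. Thus $\hat G$ has {\em double\/} poles
there, with $\hat G(i-i\delta)\sim-3/(2\pi^2\delta^2)$, and it has no other
poles in $|{\rm Im}\,k|<2$. It decays exponentially along horizontal lines.
Shifting the Fourier contour, we find
\begin{equation}
G'(t)=\frac{3}{2\pi^2}\,te^{-t}+G_1(t)\qquad(t\ge-2)\ ,
\label{tail}
\end{equation}
where $G_1$ and each of its derivatives are $\cO(e^{-t})$.

Choose a smooth function $\chi$ with $\chi(t)+\chi(-t)=1$ and $\chi=1$ for
$t\ge1$. We split $S$ into two halves,
\begin{equation}
S_\pm(t)=\pm\chi(t)S(\pm t)\ ,\qquad S(t)=S_+(t)-S_-(-t)\ .
\end{equation}
The outermost roots lie near $\pm\ell$, and between them $S$ oscillates
rapidly. Appendix C proves two consequences. First, if $\gamma>0$, and $f$ and
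each of its derivatives are $\cO((1+|t-\ell|)e^{-\gamma t})$ for $t\ge-1$, then
\begin{equation}
\int S_\pm f\,dt=\cO(L^{-\gamma})\ .
\label{osc}
\end{equation}
Secondly, $\int\chi'S^2dt=1/12+\cO(L^{-p})$ for every $p$.
In particular the integrals
\begin{equation}
j_\pm=-\frac{\sqrt3}{\pi}L\int S_\pm(t)e^{-t}dt
\label{j}
\end{equation}
are $\cO(1)$. We find them by evaluating $\int S_+z'$ in two ways. This is a
real form of the dilogarithm sum rule of Ref.~\cite{kbp}, in which we keep the
coupling between the two halves.

Since $S^2$ is continuous and $Sz'=-(S^2/2)'$, integration by parts gives
\begin{equation}
\int S_+z'\,dt=\frac1{24}-\frac12S(\infty)^2+\cO(L^{-p})\ .
\label{way1}
\end{equation}
On the other hand, Eq.~(\ref{nlie}) gives
\begin{equation}
\int S_+z'\,dt=L\int S_+\rho\,dt+\int S_+\,(G'*S_+)\,dt-I\ ,
\label{way2}
\end{equation}
where $I=\iint S_+(t)S_-(t')G'(t+t')\,dt\,dt'$.
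As $\rho=(\sqrt3/\pi)e^{-t}+\cO(e^{-5t})$, the first term is
$-j_++\cO(L^{-4})$. In the second term restrict $t$ to $t<X$. The region
$t'<X$ contributes nothing because $G'$ is odd. As $X\to\infty$ the region
$t'>X$ contributes $S(\infty)^2\int_{-\infty}^0G=S(\infty)^2/6$.

In $I$ we insert Eq.~(\ref{tail}) and write
$t+t'=2\ell+(t-\ell)+(t'-\ell)$. Applying Eq.~(\ref{osc}) in each variable
shows that everything except the term $2\ell$ is $\cO(L^{-2})$. Hence
\begin{equation}
I=j_+j_-\frac{\ell}{L^2}+\cO(L^{-2})\ .
\end{equation}
We now equate (\ref{way1}) and (\ref{way2}), and repeat the argument with
$t\to-t$. The result is $j_\pm=h_\pm-I+\cO(L^{-4})$, where
\begin{equation}
h_\pm=\frac23\left(\frac38\pm\psi\right)^2-\frac1{24}
=\frac5{96}\pm\frac\psi2+\frac23\psi^2\ .
\end{equation}
One iteration gives
\begin{equation}
j_\pm=h_\pm-h_+h_-\frac{\ln L}{L^2}+\cO(L^{-2})\ .
\label{jresult}
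\end{equation}

It remains to express $\Lambda$ through $j_\pm$. Assume first that
$\pi/3<\theta<2\pi/3$, and put
\begin{equation}
\eta=\theta-\pi/3\ ,\qquad \bar\eta=2\pi/3-\theta\ ,\qquad
\beta=\theta-\pi/2\ .
\end{equation}
The functions $P$ and $\kappa$ are analytic for $|{\rm Im}\,t|<\pi/3$, and
$\rho$ is positive on the imaginary axis in this strip. So by Eq.~(\ref{r})
and the bounds on $r$ in Appendix B, the terms $a_{-1}=e^{2\pi iz(i\eta)}$ and
$1/a_{-2}=e^{-2\pi iz(-i\bar\eta)}$ of Eq.~(\ref{three}) are exponentially
small in $L$. With $l_b(t)=\ln|\sin(b+3it/8)|$, the remaining factor is
\begin{equation}
\ln|\cB|=L\ln w_3+L\int g\rho\,dt+\int g\,d\sigma\ ,\qquad
g=l_u+l_{3\lambda-u}-l_{u-\lambda}-l_{2\lambda-u}\ .
\end{equation}
Since $\partial_bl_b=\frac43p_b'$, the transform of $l_b-l_{b'}$ is
$\pi[\cosh(c_{b'}k)-\cosh(c_bk)]/[k\sinh(4\pi k/3)]$. Therefore
\begin{equation}
\hat g=\frac{4\pi\cosh(\beta k)\sinh(\pi k)\sinh(\pi k/6)}{k\sinh(4\pi k/3)}
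\ ,\qquad
\hat g\hat\rho=\frac{4\pi\cosh(\beta k)\sinh(\pi k/2)\sinh(\pi k/3)}
{k\sinh(4\pi k/3)}\ .
\end{equation}
The second expression is the transform of
$l_{u+2\lambda}+l_{5\lambda-u}-l_u-l_{3\lambda-u}$. At $\lambda=\pi/8$ we have
$w_0=\sin(u+2\lambda)\sin(5\lambda-u)$, so $\int g\rho=\ln(w_0/w_3)$.
Integrating by parts and using Eq.~(\ref{nlie}), we obtain the exact formula
\begin{equation}
\ln\frac{|\cB|}{w_0^L}=-\int\tilde g'S\,dt\ ,\qquad\tilde g=g+G*g\ .
\label{exact}
\end{equation}
The transform of $\tilde g$ is
$2\pi\cosh(\beta k)\sinh(\pi k/3)/[k\cosh(\pi k/2)]$. It has only simple poles,
and its inverse is
\begin{equation}
\tilde g(t)=\artanh\frac{\cos\eta}{\cosh t}+\artanh\frac{\cos\bar\eta}{\cosh t}\ .
\label{gtilde}
\end{equation}
Thus $\tilde g'$ is odd and equals $-2\sqrt3\sin\theta\,e^{-t}+\cO(e^{-3t})$
for $t\ge-1$. Equations (\ref{osc}) and (\ref{j}) now give
\begin{equation}
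\Phi=\frac{2\pi}{L}(j_++j_-)+\cO(L^{-3})\ .
\label{Phij}
\end{equation}
At the honeycomb angles $\theta=\pi/3$ and $2\pi/3$ the function $\tilde g$ is
singular at $t=0$, and one of the neglected terms in Eq.~(\ref{three}) is no
longer small. Appendix D shows that the two effects cancel, so that
Eq.~(\ref{Phij}) still holds.

Finally we combine Eqs.~(\ref{Phi}), (\ref{jresult}) and (\ref{Phij}), using
\begin{equation}
h_++h_-=\frac5{48}+\frac43\psi^2\ ,\qquad
h_+h_-=\left(\frac5{96}\right)^2-\frac{13}{72}\psi^2+\frac49\psi^4\ .
\end{equation}
For the honeycomb lattice, and for every fixed $\theta$ in $[\pi/3,2\pi/3]$,
we have proved that
\begin{align}
\xi_L^{-1}&=\frac{5\pi}{24L}
\left[1-\frac{5}{96}\,\frac{\ln L}{L^2}+\cO(L^{-2})\right]\ ,
\label{final1}\\
D_L&=\frac{4L}{3\pi}
\left[1+\frac{13}{48}\,\frac{\ln L}{L^2}+\cO(L^{-2})\right]\ ,
\label{final2}
\end{align}
as $L\to\infty$ through both even and odd values.

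\section{Discussion}

Table~\ref{table} compares Eqs.~(\ref{final1}) and (\ref{final2}) with earlier
predictions. The value $\Delta=1/2$ would give a relative correction
$L^{-2/3}$, and $\Delta=11/16$ would give $L^{-11/12}$. Neither term is
present. The power of $L$ is the one predicted by Nienhuis, but no expansion
in pure powers can represent $\xi_L$ or $D_L$. The amplitude $5/96$ is small,
which would make the logarithm hard to separate from a constant in numerical
work on $\xi_L$. It is about five times larger in $D_L$.

The calculation suggests a simple interpretation. For general $\lambda$, with
$k$ conjugate to $x$, the numerator of $1-\hat\kappa$ is
$\sinh[(\pi/2-\lambda)k]\,(2\cosh\lambda k-1)$. Its two factors are associated
with the corrections $L^{-12\lambda/(\pi-2\lambda)}$ and $L^{-2}$. The first is
that of Nienhuis's subleading thermal field. The second is that of the product
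$T\bar T$ of the stress tensor components, whose matrix element is
proportional to $h_+h_-$. The exponents coincide precisely at the polymer point
$\lambda=\pi/8$. That such coincidences can produce logarithms is known from the
renormalization group \cite{wegner} and from conformal theories with central
charge zero \cite{cardy}. Equation (\ref{jresult}) shows that this one does.

Our theorem concerns a lattice chain at critical fugacity on a cylinder. The
usual replacement of $L$ by $N^{3/4}$ suggests that the term $BN^{-3/2}$ in
Eq.~(\ref{rform}) should carry logarithms as well. This last step is a scaling
argument, and we have not proved it. Nor does the theorem cover the Edwards
model itself, in which the chain may cross itself. Lattice trails, which also
have crossings, show an additional correction with $\Delta=11/16$ \cite{guim}.
We note, however, that the term $N^{-1/2}$ of Ref.~\cite{scf} is already
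present before any perturbation is applied. It is the variance of the
self--consistent distribution, of order $N$, divided by $N^{3/2}$. The
self--avoiding walks solved here show no counterpart of it.

To summarise, the leading correction to scaling of the critical honeycomb
self--avoiding walk on a cylinder is $L^{-2}\ln L$, both for the correlation
length and for the mean square sideways end--to--end displacement. Its
amplitudes are rational numbers, and they are the same throughout the rhombic
family.

\appendix
\section{Calculation of $Q(u)$}

Fix a small real $\phi\ne0$. Call $\lambda$ generic if $\lambda/\pi$ is
irrational and $\omega^2$ is not an integer power of $e^{i\lambda}$. This
excludes only countably many values. We first take $\lambda$ generic.

Let $Q$ be a trigonometric polynomial whose leading term as $u\to i\infty$ is
$e^{-imu}$. By Eq.~(\ref{braid}), the coefficient of $e^{-i(3L+m)u}$ in
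$\cL Q$ is a non--zero multiple of
\begin{equation}
(X+1)(X-\omega q)(X-\omega^{-1}q^{-1})\ ,\qquad X=\omega q^{L-m}\ .
\label{indicial}
\end{equation}
This vanishes if and only if $m=L-1$. The same calculation as $u\to-i\infty$,
with $q^{-1}$ in place of $q$, shows that a non--zero solution of $\cL Q=0$ has
extreme terms $e^{\mp i(L-1)u}$. In particular the kernel of $\cL$ in $V$ has
dimension at most one.

To construct a solution we use a counting argument familiar from the
separation of variables \cite{sklyanin}. Take $Q$ to be $e^{-i(L-1)u}$ times a
polynomial of degree at most $2L$ in $\zeta$. It has $2L+1$ coefficients, so
there is a non--zero choice satisfying the $2L$ linear conditions
\begin{align}
\alpha&:=\Lambda_0Q_{-1}+\omega s_{-2}s_{-3}Q_1\equiv0\ ,\nonumber\\
\tilde\alpha&:=\omega s_{-3}(\Lambda_1Q_0+\omega s_{-1}s_{-2}Q_2)
+s_1\Lambda_0Q_{-2}\equiv0\ .
\end{align}
Using $s_0\equiv0$ and Eqs.~(\ref{fusion}), we find
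\begin{gather}
(\cL Q)_{-2}\equiv\omega s_{-4}\alpha\ ,\qquad
(\cL Q)_{-1}\equiv\tilde\alpha\ ,\qquad
\Lambda_0(\cL Q)_0\equiv s_2\Lambda_1\alpha\ ,\nonumber\\
\Lambda_0(\cL Q)_1\equiv\omega^{-1}s_2s_3\tilde\alpha\ ,\qquad
\Lambda_0(\cL Q)_2\equiv\omega^{-1}s_2s_3s_4\alpha\ .
\end{gather}
The first of Eqs.~(\ref{fusion}) shows that $\Lambda(0)\ne0$. Thus $\cL Q$ has
zeros of order $L$ at the five distinct points $\zeta=q^k$, $|k|\le2$. Now
$e^{i(4L-1)u}\cL Q$ is a polynomial in $\zeta$ of degree at most $5L$, and by
Eq.~(\ref{indicial}) it also vanishes at $\zeta=0$. Hence $\cL Q=0$, and $Q$
lies in $V$.

Let $E$ be the left side of Eq.~(\ref{tq}) minus the right side. Direct
expansion gives
\begin{equation}
s_2E_1+\omega s_{-2}E_2=Q_0\,\cL Q=0\ .
\end{equation}
If $E$ were non--zero, with leading term $e^{-imu}$, this would force
$\omega e^{i(4L-m)\lambda}=-1$, which is not generic. So Eq.~(\ref{tq}) holds.
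Next, $Q^\sharp(u)=\overline{Q(-\bar u)}$ is obtained by conjugating the
coefficients of $Q$. Equation (\ref{crossing}) gives
$(\cL Q)^\sharp=\epsilon\omega^{-1}\cL Q^\sharp$. By uniqueness $Q^\sharp$ is
proportional to $Q$, and the coefficients can be chosen real.

Finally, the matrix of $\cL$ on $V$ is analytic in $\lambda$ and has rank $L-1$
at generic points. A kernel vector is given by suitable minors of order $L-1$.
Dividing out their common zero, if any, we get a non--vanishing analytic
vector near each $\lambda$ in $[\pi/8,\pi/3]$, unique up to a factor.
Equations (\ref{tq}) and (\ref{lin}) and the reality property extend to it by
continuity.

\section{Bounds on the roots}

Consider any regular solution with $\lambda=\pi/8$ and $\psi=0$. The kernel is
\begin{equation}
\kappa(t)=\frac{3}{16\pi}\left[\frac{\sqrt2}{\cosh(3t/4)-1/\sqrt2}
-\frac{2}{\cosh(3t/4)}\right]\ .
\end{equation}
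For $t>0$ it falls from $3\sqrt2/8\pi<0.17$ to a single minimum
$-3\sqrt2(\sqrt2-2^{1/4})^2/16\pi>-0.005$, and then rises to zero. The function
$\vartheta$ rises to $2\arctan[(2+2\sqrt2)^{-1/2}]<0.86$ and then falls to
$\pi/4$. Hence
\begin{equation}
\|\kappa\|_\infty<0.17\ ,\qquad\|\kappa\|_1<0.3\ ,\qquad\|\kappa'\|_1<0.36\ .
\end{equation}
The function $\sigma$ decreases between roots, with
$\sigma(t_j\pm0)=\pm1/2+r(t_j)$ and $\sigma(\pm\infty)=\mp1/2$. So
$\|\sigma\|_\infty\le1/2+0.3\|\sigma\|_\infty$, which gives
\begin{equation}
|\sigma|\le5/7\ ,\qquad|r|\le3/14\ ,\qquad|r'|<0.26\ .
\end{equation}
All higher derivatives of $r=\kappa*\sigma$ are bounded as well.

By Eq.~(\ref{bethe}), $LP(t_j)=j-r(t_j)$. Thus $t_1+\ell$ and $t_{L-1}-\ell$
are bounded. The density $\rho$ decreases with $|t|$, and
$\rho(t)/\int_{|t|}^\infty\rho\to1$ as $|t|\to\infty$. Therefore, for large $L$,
\begin{equation}
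L\rho(t_j)>0.78\quad(j=1,L-1)\ ,\qquad L\rho(t_j)>1.78\quad(1<j<L-1)\ .
\end{equation}
On $[t_1,t_{L-1}]$ it follows that $z'>0.52$, and that $z'$ lies between
$L\rho/2$ and $2L\rho$.

For $1<k<L-1$ let $I_k$ be the interval of length $1/(L\rho(t_k)+0.26)$ that
starts at $t_k$ and points away from the origin. On that side of $t_k$ we have
$z'\le1/|I_k|$, and $z$ changes by one between successive roots. So the
intervals do not overlap. Moreover
\begin{equation}
|\kappa(t-t_k)|\le\int_{I_k}
\left(\frac{|\kappa(t-v)|}{|I_k|}+|\kappa'(t-v)|\right)dv\ .
\end{equation}
We divide by $z'(t_k)\ge L\rho(t_k)-0.26$ and sum over $k$. The two outermost
roots are treated separately. They are far apart, so at least one of them is
far from $t$. For large $L$ we get
\begin{equation}
\sup_t\sum_k\frac{|\kappa(t-t_k)|}{z'(t_k)}\le
\frac{2.04\times0.3+0.36}{1.52}+\frac{0.17+o(1)}{0.52}<0.97\ .
\label{contraction}
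\end{equation}
The Jacobian of Eqs.~(\ref{bethe}) is $z'(t_j)\delta_{jk}-\kappa(t_j-t_k)$, and
it is invertible by (\ref{contraction}). The same argument bounds the sum in
(\ref{contraction}) by a constant when $\kappa$ is replaced by any of its
derivatives, also for complex $t$ in a closed substrip of
$|{\rm Im}\,t|<\pi/3$.

Let dots denote $\psi$ derivatives. From Eqs.~(\ref{z}) and (\ref{bethe}),
\begin{gather}
\dot r(t)=1-\sum_k\kappa(t-t_k)\dot t_k\ ,\qquad
z'(t_j)\dot t_j=-\dot r(t_j)\ ,\nonumber\\
\ddot r(t)=\sum_k\left[\kappa'(t-t_k)\dot t_k^2-\kappa(t-t_k)\ddot t_k\right]\ ,
\nonumber\\
z'(t_j)\ddot t_j=-\ddot r(t_j)-2\dot r'(t_j)\dot t_j-z''(t_j)\dot t_j^2\ .
\end{gather}
By (\ref{contraction}) the first line bounds $\dot r$ and $z'(t_j)\dot t_j$.
As $z''/z'$ is bounded at the roots, the other two lines then bound $\ddot r$
and $z'(t_j)\ddot t_j$. Differentiating in $t$, we conclude that every $t$
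derivative of $r$, $\dot r$ and $\ddot r$ is bounded uniformly in $L$, on the
real line and in the substrips.

\section{Calculation of the oscillatory integrals}

Let $f$ be supported in $[t_0-1,t_0+1]$, with each $t$ derivative $\cO(1)$ in
the sense of section III. We claim that, for every $p$,
\begin{equation}
\int Sf\,dt=\cO\left(\min\{1,e^{-p(\ell-|t_0|)}\}\right)\ .
\label{window}
\end{equation}
Suppose first that the support lies inside $(t_1,t_{L-1})$. There $z$ is
increasing and $K$ is its integer part, so
\begin{equation}
S=\sum_{m\ne0}\frac{e^{2\pi imz}}{2\pi im}\ ,\qquad
S^2=\frac1{12}+\sum_{m\ne0}\frac{e^{2\pi imz}}{2\pi^2m^2}\ .
\label{fourier}
\end{equation}
By Appendix B, $z'$ is bounded below by a multiple of $e^{\ell-|t_0|}$, and
each derivative of $z'$ is $\cO(e^{\ell-|t_0|})$. Every integration by parts in
$\int fe^{2\pi imz}dt$ thus gains a factor $e^{-(\ell-|t_0|)}/|m|$. Two $\psi$
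derivatives cost at most a factor $m^2$, because $\dot z=\dot r$ and
$\ddot z=\ddot r$ are bounded together with their $t$ derivatives. Summing over
$m$ proves (\ref{window}) in this case. The second series gives
$\int\chi'S^2=1/12+\cO(L^{-p})$ in the same way.

Otherwise $\ell-|t_0|$ is bounded above, and the support contains a bounded
number of roots, since $\sigma$ is bounded. The function $S$ is bounded, and
$\dot S=-\dot r-\sum_j\dot t_j\delta(t-t_j)$. The bounds on $\dot t_j$,
$\ddot t_j$, $\dot r$ and $\ddot r$ show that the integral is $\cO(1)$, as
claimed.

To obtain Eq.~(\ref{osc}), split its integrand by a smooth partition of unity
centred on the integers. For $p>\gamma$, Eq.~(\ref{window}) bounds the total by
a multiple of
\begin{equation}
\sum_{m\ge-1}(1+|m-\ell|)\,e^{-\gamma m}\min\{1,e^{-p(\ell-m)}\}
=\cO(L^{-\gamma})\ .
\end{equation}

\section{Calculation of the honeycomb limit}

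By reflection it is enough to consider $\theta\to\pi/3$, that is $\eta\to0$.
Let $\chi_0$ be smooth and even, equal to one on $[-1,1]$ and zero outside
$[-2,2]$. Since $\cosh t-\cos\eta=2|\sinh\frac12(t-i\eta)|^2$,
Eq.~(\ref{gtilde}) gives
\begin{equation}
\tilde g'(t)=f_\eta(t)-{\rm Re}\,\frac{\chi_0(t)}{t-i\eta}\ .
\end{equation}
Here $f_\eta$ is odd, is smooth uniformly down to $\eta=0$, and equals
$\tilde g'$ for $|t|\ge2$.

We insert the first series (\ref{fourier}) in $\int\chi_0S\,dt/(t-i\eta)$.
For a small fixed $\delta$, ${\rm Re}\,z'$ exceeds a positive multiple of $L$
when $|{\rm Re}\,t|\le2$ and $|{\rm Im}\,t|\le\delta$. In this rectangle
${\rm Im}\,z$ has the sign of ${\rm Im}\,t$. Take $0<\eta<\delta/2$. For $m>0$
we deform the part $(-1,1)$ of the contour smoothly upwards through $i\delta$,
and for $m<0$ downwards through $-i\delta$. On the new contours
$|e^{2\pi imz}|\le1$, and the pole is at a distance bounded away from zero.
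Integration by parts, as in Appendix C, shows that these integrals sum to a
remainder ${\cal R}_\eta=\cO(L^{-p})$, uniformly down to $\eta=0$. The residues
for $m>0$ sum to
\begin{equation}
\sum_{m>0}\frac{e^{2\pi imz(i\eta)}}{m}=-\ln(1-a_{-1})\ .
\end{equation}
Equation (\ref{exact}) therefore becomes
\begin{equation}
\ln\frac{|\cB(1-a_{-1})|}{w_0^L}=-\int f_\eta S\,dt+{\rm Re}\,{\cal R}_\eta\ .
\end{equation}
Now let $\eta\to0$ at fixed $L$ and $\psi$. The omitted term
$\cB/a_{-2}=\omega^{-1}s_0s_{-1}Q_{-4}/Q_{-2}$ of Eq.~(\ref{three}) tends to
zero, so the left side tends to $\ln|\Lambda(\lambda)/w_0^L|$. The right side
is continuous at $\eta=0$. Since $f_0=-3e^{-t}+\cO(e^{-3t})$ for $t\ge-1$,
Eqs.~(\ref{osc}) and (\ref{j}) give Eq.~(\ref{Phij}) at $\theta=\pi/3$.

\begin{table}[h]
\caption{Leading non--analytic correction for 2D polymers. The last two
columns are related by the scaling correspondence $L\sim N^{3/4}$.
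\label{table}}
\begin{ruledtabular}
\begin{tabular}{llcc}
Reference & Method & $\Delta$ & On a cylinder\\ \hline
Shannon {\em et al\/} \cite{scf} & Perturbation, Edwards model & $1/2$ & $L^{-2/3}$\\
Saleur \cite{saleur} & Conformal invariance & $11/16$ & $L^{-11/12}$\\
Nienhuis \cite{nienhuis} & Coulomb gas & $3/2$ & $L^{-2}$\\
Guim {\em et al\/} \cite{guim} & Numerical transfer matrix & $3/2$ & $L^{-2}$\\
Caracciolo {\em et al\/} \cite{caracciolo} & Series and Monte Carlo & $3/2$ & $L^{-2}$\\
This work & Proof on the cylinder & $3/2$, with logarithm & $L^{-2}\ln L$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
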